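\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LCn}{\Lambda^2\C^n}
\newcommand{\SCn}{S^2\C^n}
\newcommand{\csm}{\mathrm{c}^{\mathrm{sm}}}
\newcommand{\ssm}{\mathrm{s}^{\mathrm{sm}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\title[CSM classes of symmetric and skew-symmetric loci]{A short proof of the CSM class formulas for symmetric and skew-symmetric degeneracy loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the formulas of Promtapan and Rim\'anyi for the Chern-Schwartz-MacPherson classes of symmetric and skew-symmetric degeneracy loci. It treats the two cases together, by induction on the size of the matrices, and does not use the interpolation characterization of these classes.
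\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma^\wedge_{n,r}$ and $\Sigma^S_{n,r}$ be the sets of skew-symmetric and of symmetric $n\times n$ matrices of corank $r$. By theorems of J\'ozefiak-Lascoux-Pragacz and Harris-Tu \cite{JLP,HT}, the $\GL_n(\C)$-equivariant fundamental classes of their closures are given by staircase Schur functions:
\[
[\overline{\Sigma}^\wedge_{n,r}]=s_{r-1,\ldots,2,1},\qquad\qquad
[\overline{\Sigma}^S_{n,r}]=2^r s_{r,\ldots,2,1}.
\]
These are the lowest degree terms of finer invariants, the Chern-Schwartz-MacPherson (CSM) classes of the same sets.

\subsection{The formulas of Promtapan and Rim\'anyi}
For matrices without symmetry the CSM classes were found in \cite{PP,FR}. For matrices with symmetry the main theorem of \cite{PR} states that
\begin{equation}\label{eq:main}
\csm(\Sigma^\wedge_{n,r})=W^\wedge_{n,r},\qquad\qquad \csm(\Sigma^S_{n,r})=W^S_{n,r},
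\end{equation}
where the \emph{W-functions} on the right are explicit sums of rational functions (Definition~\ref{def:W}). That paper also gives an alternating ``sieve'' formula for the same classes, and points out that the agreement of the two answers is not algebraically evident.

The proof of \eqref{eq:main} in \cite{PR} rests on the interpolation theorem of Feh\'er and Rim\'anyi \cite{FR}. One finds the stabilizer, the tangent weights and the normal weights of every orbit. Then one restricts each W-function to each stabilizer and verifies normalization, divisibility and degree axioms. This is carried out in \cite{PR} for skew-symmetric matrices, and the symmetric case is referred to Promtapan's thesis. The later papers \cite{Z,R} take formulas of \cite{PR} as input, and we know of no other proof of \eqref{eq:main}.

\subsection{Induction on the size of the matrices}
Our proof fixes $r$ and lets $n$ vary. Divide both sides of \eqref{eq:main} by the total Chern class of the space of matrices. We will see, by looking at the terms of two explicit sums, that both quotients behave as follows.
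\begin{itemize}
\item Setting two of the variables equal to $t$ and $-t$ lowers $n$ by two. In the symmetric case, setting one variable equal to $0$ lowers $n$ by one.
\item When all variables are scaled to infinity, the limit is $1$ for $n=r$ and $0$ otherwise.
\end{itemize}
By induction and the first property, the difference of the two sides of \eqref{eq:main} is divisible by the Euler class of the space of matrices. By the second property it has smaller degree than that class. Hence it is zero.

We quote only the defining property of CSM classes and the localization formula on a Grassmannian. The interpolation theorem, the stabilizers, and the tangent and normal spaces of the orbits are not needed. The argument also explains algebraically why the two answers of \cite{PR} agree.

\subsection{Sources of the ideas}
The resolution in Section~\ref{sec:res} and its push-forward are those of \cite[Section 4]{PR}, which follows the method of \cite{PP,FR}; we include the short derivation. The substitution $(t,-t)$, and the induction that divides by $\prod(\alpha_i+\alpha_j)$, come from the cancellation property of Schur $Q$-functions \cite{Pra}, see also \cite[Section 3]{IN}. Identifying two polynomials through such recursions and a degree bound is known as the Izergin-Korepin technique, see \cite{K}. Rim\'anyi \cite{R} uses an argument of this kind for refined Littlewood identities, which he then combines with \eqref{eq:main}. The limit at infinity is an instance of a theorem of Weber \cite[Theorem 1]{W}, who also used it to compute CSM classes inductively; here we read it off a formula. Our contribution is the observation that the two properties above can be checked directly on both formulas of \cite{PR}, and that they suffice.

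\subsection{Plan of the paper}
Section~\ref{sec:reps} fixes the setting. Section~\ref{sec:csm} states the two quoted results and proves a vanishing lemma. We check the two properties for the orbits in Section~\ref{sec:sieve}, and for the W-functions in Section~\ref{sec:W}, where \eqref{eq:main} is proved as Theorem~\ref{thm:main}.

\bigskip

\noindent{\bf Notation.} We write $[n]=\{1,\ldots,n\}$. For $I\subset[n]$, its complement is $\bar I$, and $\boldsymbol\alpha_I$ is the list of the variables $\alpha_i$ with $i\in I$. Empty sums are $0$ and empty products are $1$. Cohomology has rational coefficients.

\section{The representations and their weights}\label{sec:reps}

For $n\geq0$ let $V_n$ be one of the $\GL_n(\C)$-representations $\LCn$ (the \emph{skew case}) or $\SCn$ (the \emph{symmetric case}). We drop the superscripts $\wedge$ and $S$ from statements that hold in both cases. An element $X\in V_n$ is viewed as a linear map $(\C^n)^*\to\C^n$, and $\Sigma_{n,r}\subset V_n$ is the set of maps of corank $r$. This set is empty if $r>n$, and in the skew case also if $n-r$ is odd.

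We have $H^*_{\GL_n(\C)}(V_n)=\Q[\alpha_1,\ldots,\alpha_n]^{S_n}$, where the $\alpha_i$ are the weights of the diagonal torus on $\C^n$. The weights of $V_n$ are
\begin{itemize}
\item $\alpha_i+\alpha_j$ for $i<j$, in the skew case;
\item $\alpha_i+\alpha_j$ for $i\leq j$, in the symmetric case.
\end{itemize}
For $I\subset[n]$ let $\omega$ run over the weights with $i,j\in I$, and put
\[
e_I=\prod_\omega\omega,\qquad\qquad c_I=\prod_\omega(1+\omega),\qquad\qquad z_I=\frac{e_I}{c_I}.
\]
Thus $e_{[n]}$ is the Euler class and $c_{[n]}$ is the total Chern class of $V_n$.

\section{Chern-Schwartz-MacPherson classes and stable sequences}\label{sec:csm}

\subsection{Push-forward and localization}
We use the following two results.
\begin{enumerate}[(i)]
\item (MacPherson \cite{M}; equivariant version by Ohmoto \cite{O}.) There is an additive map $\csm$ from invariant constructible functions on $V_n$ to $H^*_{\GL_n(\C)}(V_n)$ with the following property. If $\eta:Y\to V_n$ is a proper equivariant map from a smooth quasi-projective variety, then $\csm$ sends the function $X\mapsto\chi(\eta^{-1}(X))$ to $\eta_*c(TY)$.
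\item (Atiyah-Bott \cite{AB}, Berline-Vergne \cite{BV}.) If a torus acts on a smooth projective variety $K$ with finitely many fixed points $p$, then $\int_K\gamma=\sum_p\gamma|_p/e(T_pK)$ for every equivariant class $\gamma$.
\end{enumerate}
The CSM class of an invariant constructible set $\Sigma\subset V_n$ is that of its indicator function. Its Segre-Schwartz-MacPherson (SSM) class is $\ssm(\Sigma)=\csm(\Sigma)/c_{[n]}$, which we regard as a rational function.

\subsection{Stable sequences}

\begin{definition}
A sequence of rational functions $F_n(\alpha_1,\ldots,\alpha_n)$, $n\geq0$, is \emph{stable} if
\begin{enumerate}[(a)]
\item $c_{[n]}F_n$ is a symmetric polynomial;
\item $F_n(\alpha_1,\ldots,\alpha_{n-2},t,-t)=F_{n-2}$ for $n\geq2$;
\item in the symmetric case, also $F_n(\alpha_1,\ldots,\alpha_{n-1},0)=F_{n-1}$ for $n\geq1$.
\end{enumerate}
For a rational function $F$ and a number $\lambda$, we write $F\to\lambda$ if $\lim_{s\to\infty}F(s\alpha)=\lambda$ for general $\alpha\in\C^n$. For example, $z_I\to1$.
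\end{definition}

\begin{lemma}\label{lem:zero}
If $(F_n)$ is stable and $F_n\to0$ for every $n$, then $F_n=0$ for every $n$.
\end{lemma}

\begin{proof}
Let $n\geq0$ and assume that $F_j=0$ for all $j<n$. By (b), (c) and symmetry, the polynomial $c_{[n]}F_n$ is divisible by each weight of $V_n$. No two weights are proportional, so it is divisible by their product $e_{[n]}$ (trivially so if there are no weights). Thus $F_n=Qz_{[n]}$ for a polynomial $Q$. Since $z_{[n]}\to1$, we have $Q\to0$, and hence $Q=0$.
\end{proof}

In the sums below, all denominators are products of factors $\alpha_i-\alpha_j$ with $i\neq j$ and factors $1+\alpha_i+\alpha_j$. None of these vanishes identically under the substitutions in (b) and (c), so we may substitute term by term.

\section{Sieve formula and stability of the SSM classes}\label{sec:sieve}

\subsection{The resolution}\label{sec:res}
For $n,k\geq0$ define
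\[
\Phi_{n,k}=\sum_{\substack{I\subset[n]\\|I|=k}}z_I\prod_{i\in I}\prod_{j\in\bar I}g(\alpha_i,\alpha_j),
\qquad\qquad
g(x,y)=\frac{x+y}{1+x+y}\cdot\frac{1+x-y}{x-y}.
\]
In particular $\Phi_{n,k}=0$ for $k>n$.

\begin{proposition}\label{prop:res}
For all $n,k\geq0$ we have $\Phi_{n,k}=\sum_{d}\binom dk\,\ssm(\Sigma_{n,d})$.
\end{proposition}

\begin{proof}
Both sides vanish for $k>n$. For $k\leq n$ let $K$ be the Grassmannian of subspaces $L\subset\C^n$ of codimension $k$, and let
\[
Y=\{(L,X)\in K\times V_n:\ \im X\subset L\}.
\]
This is the subbundle of the trivial bundle $K\times V_n$ with fiber $\Lambda^2L$ or $S^2L$. Let $\nu$ be the quotient bundle. The class of $Y$ in $K\times V_n$ is $e(\nu)$, and $c(TY)=c(TK)\,c_{[n]}/c(\nu)$.

The projection $\eta:Y\to V_n$ is proper. Its fiber over $X\in\Sigma_{n,d}$ is the Grassmannian of codimension $k$ subspaces of $\C^n/\im X\cong\C^d$, which has Euler characteristic $\binom dk$. So (i) gives
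\[
\sum_d\binom dk\csm(\Sigma_{n,d})=\eta_*c(TY)=\int_K c(TK)\,\frac{c_{[n]}}{c(\nu)}\,e(\nu).
\]
The fixed points of $K$ are the coordinate subspaces $L=\C^{\bar I}$ with $|I|=k$. At such a point the weights of $TK$ are $\alpha_i-\alpha_j$ for $i\in I$, $j\in\bar I$. The weights of $\nu$ are those weights of $V_n$ that have at least one index in $I$. By (ii) the integral equals $c_{[n]}\Phi_{n,k}$.
\end{proof}

The binomial theorem gives
\begin{equation}\label{eq:binom}
\sum_{k\geq r}(-1)^{k-r}\binom kr\binom dk=\delta_{d,r},
\end{equation}
so Proposition~\ref{prop:res} yields, in both cases and for all $n,r\geq0$, the sieve formula
\begin{equation}\label{eq:sieve}
\ssm(\Sigma_{n,r})=\sum_{k\geq r}(-1)^{k-r}\binom kr\Phi_{n,k}.
\end{equation}

\subsection{Stability}

\begin{proposition}\label{prop:ssm}
For fixed $r$ the sequence $\ssm(\Sigma_{n,r})$ is stable, and $\ssm(\Sigma_{n,r})\to\delta_{n,r}$.
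\end{proposition}

\begin{proof}
Condition (a) holds by definition. The coefficients in \eqref{eq:sieve} do not depend on $n$, so it is enough to check (b) and (c) for $\Phi_{n,k}$ with $k$ fixed.

Put $(\alpha_{n-1},\alpha_n)=(t,-t)$. If $I$ meets $\{n-1,n\}$, then its term has the factor $\alpha_{n-1}+\alpha_n$ and vanishes. The other terms become the terms of $\Phi_{n-2,k}$, because $g(x,t)g(x,-t)=1$.

In the symmetric case put $\alpha_n=0$. If $n\in I$, then $z_I$ has the factor $2\alpha_n$ and vanishes. The other terms become the terms of $\Phi_{n-1,k}$, because $g(x,0)=1$.

Finally, $z_I\to1$ and $g\to1$, so $\Phi_{n,k}\to\binom nk$. Now \eqref{eq:binom} and \eqref{eq:sieve} give $\ssm(\Sigma_{n,r})\to\delta_{n,r}$.
\end{proof}

\section{W-function formula for the CSM classes}\label{sec:W}

\subsection{The W-functions as sums over matchings}
We recall Definitions 5.1 and 5.3 of \cite{PR} in a common notation. Let
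\[
f(x,y)=\frac{(x+y)(1+x+y)}{x-y},\qquad
h^\wedge(x,y)=\frac{x-y}2,\qquad
h^S(x,y)=-y(1+2x)(1-x+y).
\]

\begin{definition}\label{def:W}
Let $0\leq r\leq n$, with $n-r$ even in the skew case. Put
\[
W_{n,r}=\sum_{\substack{I\subset[n]\\|I|=r}}W_{n-r}(\boldsymbol\alpha_{\bar I})\ e_I\prod_{i\in I}\prod_{j\in\bar I}f(\alpha_i,\alpha_j).
\]
Here, with $m=\lfloor k/2\rfloor$ and with $S_k$ permuting the variables,
\[
W_k(\boldsymbol\alpha_{[k]})=\frac1{m!}\sum_{\tau\in S_k}\tau\left(\prod_{1\leq i<j\leq k}f(\alpha_i,\alpha_j)\prod_{a=1}^m
\frac{h(\alpha_{2a-1},\alpha_{2a})}{(\alpha_{2a-1}+\alpha_{2a})(1+\alpha_{2a-1}+\alpha_{2a})}\right).
\]
For all other $n,r\geq0$ put $W_{n,r}=0$. We write $w_{n,r}=W_{n,r}/c_{[n]}$.
\end{definition}

An \emph{$r$-matching} of $[n]$ is an $r$-element subset $B_0$, together with a partition of its complement into pairs and, in the symmetric case only, at most one singleton. We list its blocks as $B_0,B_1,\ldots,B_p$, with the pairs in any order and the singleton, if there is one, last. For disjoint $A,B\subset[n]$ put
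\[
\langle A,B\rangle=\prod_{i\in A}\prod_{j\in B}\frac{\alpha_i+\alpha_j}{\alpha_i-\alpha_j}.
\]
Note that $\langle A,B\rangle=\langle B,A\rangle$ if $B$ is a pair. To pairs and singletons we attach the functions
\[
u^\wedge(x,y)=\frac1{1+x+y},\qquad
u^S(x,y)=\frac{1+x+y+4xy}{(1+2x)(1+2y)(1+x+y)},\qquad
u^S(x)=\frac1{1+2x}.
\]
They satisfy
\begin{equation}\label{eq:u}
u(t,-t)=1,\qquad u^S(x,0)=u^S(x),\qquad u^S(0)=1,\qquad u\to0.
\end{equation}

\begin{lemma}\label{lem:match}
For all $n,r\geq0$ we have
\begin{equation}\label{eq:match}
w_{n,r}=\sum_{r\text{-matchings of }[n]}z_{B_0}\prod_{a=1}^pu(\boldsymbol\alpha_{B_a})\prod_{0\leq a<b\leq p}\langle B_a,B_b\rangle,
\end{equation}
and each term is independent of the order in which the pairs are listed.
\end{lemma}

\begin{proof}
A choice of $I$ and $\tau$ in Definition~\ref{def:W} amounts to an $r$-matching with $B_0=I$, an ordering of its $m$ pairs, and an ordering inside each pair. Two indices in different blocks contribute a factor $f$, with the index of the earlier block first. The block $B_0$ contributes $e_{B_0}$, and a pair with variables $x,y$ contributes $h(x,y)/(x-y)$. Summing over the two orders inside the pair gives
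\[
\frac{h(x,y)-h(y,x)}{x-y}=
\begin{cases}
1&\text{in the skew case,}\\
1+x+y+4xy&\text{in the symmetric case.}
\end{cases}
\]
Now divide by $c_{[n]}$. Its factors with indices in different blocks turn the factors $f$ into the brackets $\langle B_a,B_b\rangle$. Its other factors supply the denominators of $z_{B_0}$ and of the functions $u$. Since brackets involving a pair are symmetric, the $m!$ orderings of the pairs give equal terms, and this cancels $1/m!$.
\end{proof}

\begin{example}
In the symmetric case $w_{2,0}=u(\alpha_1,\alpha_2)$ and $w_{2,2}=z_{[2]}$. The two $1$-matchings of $[2]$ give
\[
w_{2,1}=\frac{2\alpha_1-2\alpha_2}{(1+2\alpha_1)(1+2\alpha_2)}\cdot\frac{\alpha_1+\alpha_2}{\alpha_1-\alpha_2}
=\frac{2(\alpha_1+\alpha_2)}{(1+2\alpha_1)(1+2\alpha_2)}.
\]
This becomes $w_{0,1}=0$ at $(t,-t)$, and $w_{1,1}=2\alpha_1/(1+2\alpha_1)$ at $\alpha_2=0$.
\end{example}

\subsection{Stability of the W-functions}

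\begin{proposition}\label{prop:w}
For fixed $r$ the sequence $w_{n,r}$ is stable, and $w_{n,r}\to\delta_{n,r}$.
\end{proposition}

\begin{proof}
(a) By Definition~\ref{def:W}, the product of $W_{n,r}$ with $\prod_{i<j}(\alpha_i-\alpha_j)$ is an antisymmetric polynomial. Hence $W_{n,r}$ is a symmetric polynomial.

(b) Put $(\alpha_{n-1},\alpha_n)=(t,-t)$ in \eqref{eq:match}. If $n-1$ and $n$ lie in different blocks, or both lie in $B_0$, then the term has the factor $\alpha_{n-1}+\alpha_n$ and vanishes. Otherwise $P=\{n-1,n\}$ is one of the pairs. Then $u(\boldsymbol\alpha_P)$ and all brackets involving $P$ become $1$. So these terms become the terms of $w_{n-2,r}$.

(c) In the symmetric case put $\alpha_n=0$. The terms with $n\in B_0$ have the factor $2\alpha_n$ and vanish. In the other terms, list the block containing $n$ as late as possible. There are two possibilities.
\begin{itemize}
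\item \emph{The block containing $n$ is the last one.} Each factor $(\alpha_i+\alpha_n)/(\alpha_i-\alpha_n)$ becomes $1$. So by \eqref{eq:u} we get the term of the $r$-matching of $[n-1]$ obtained by erasing $n$. Each $r$-matching of $[n-1]$ arises exactly once: $n$ must be added to its singleton if it has one, and must form a new singleton otherwise. These terms therefore add up to $w_{n-1,r}$.
\item \emph{The last two blocks are $\{j,n\}$ and $\{l\}$.} The term becomes
\[
-u(\alpha_j)\,u(\alpha_l)\,\frac{\alpha_j+\alpha_l}{\alpha_j-\alpha_l}
\]
times a factor symmetric in $\alpha_j$ and $\alpha_l$. It cancels against the term of the matching with $j$ and $l$ interchanged.
\end{itemize}

Finally, the brackets are homogeneous of degree $0$, while $z_{B_0}\to1$ and $u\to0$. For $n>r$ every term of \eqref{eq:match} contains a factor $u$, so $w_{n,r}\to0$. Also $w_{r,r}=z_{[r]}\to1$, and $w_{n,r}=0$ for $n<r$.
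\end{proof}

\subsection{The CSM classes are the W-functions}

\begin{theorem}[{\cite[Theorem 5.5]{PR}}]\label{thm:main}
Let $0\leq r\leq n$. Then $\csm(\Sigma^S_{n,r})=W^S_{n,r}$, and if $n-r$ is even, then $\csm(\Sigma^\wedge_{n,r})=W^\wedge_{n,r}$.
\end{theorem}

\begin{proof}
Fix $r$ and put $F_n=\ssm(\Sigma_{n,r})-w_{n,r}$. By Propositions~\ref{prop:ssm} and~\ref{prop:w} this sequence is stable, and $F_n\to0$ for every $n$. By Lemma~\ref{lem:zero} we have $F_n=0$. Multiplying by $c_{[n]}$ gives the theorem.
\end{proof}

\begin{remark}
In the symmetric case \eqref{eq:sieve} is the sieve formula of \cite[Theorem 4.7]{PR}. The skew sieve formula \cite[Theorem 4.5]{PR} uses only the $\Phi_{n,k}$ with $n-k$ even, and it follows from Proposition~\ref{prop:res} in the same way. Define the Euler numbers by $1/\cosh x=\sum_iE_ix^i/i!$. For even $d-r\geq0$ we have
\[
\sum_{i\geq0}E_{2i}\binom{r+2i}{r}\binom{d}{r+2i}=\binom dr\sum_{i\geq0}\binom{d-r}{2i}E_{2i}=\delta_{d,r}.
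\]
Using this in place of \eqref{eq:binom} gives $\ssm(\Sigma^\wedge_{n,r})=\sum_iE_{2i}\binom{r+2i}{r}\Phi^\wedge_{n,r+2i}$ for even $n-r$.
\end{remark}

\begin{remark}
The antisymmetry argument in the proof of Proposition~\ref{prop:w} also shows that $c_{[n]}\Phi_{n,k}$ is a symmetric polynomial. With this, our proof that the right hand side of \eqref{eq:sieve} equals $w_{n,r}$ is purely algebraic. Geometry is needed only in Proposition~\ref{prop:res}, to identify this function with the SSM class.
\end{remark}

\end{document}
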